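# The critical disorder strength for nucleation in conserved phase field models of interfacial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when quenched Gaussian disorder of strength σ nucleates droplets in the receding phase of a two-dimensional conserved phase field model. On an L×L lattice, the largest strength at which that phase can persist satisfies σ_c² ln L² → S, where S is given by a variational formula. If the interface width ε is large in units of the disorder correlation length, then S ∼ πε². This threshold is asymptotically much larger than the strength, of order (ln L)^{-3/4}, at which droplets become energetically favorable. We also prove stability for all times of an initially uniform phase, although the dynamics has no maximum principle. Ahead of a driven front in a large system, the symmetric model nucleates at every fixed σ>0, whereas the one-sided model never does.

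## I. Introduction

Fluid invasion of a disordered medium is often modeled by a Cahn–Hilliard equation with a quenched random field. The mobility is either constant (the symmetric model [1]) or zero in the receding phase (the one-sided model [2]). Laurila, Pradas, Hernández-Machado and Ala-Nissila [3] found numerically that the two models agree at weak disorder, and that at strong disorder the symmetric one nucleates droplets ahead of the front. They located the change by an Imry–Ma energy balance [4] for a disk. This gives a threshold of the order of the surface tension, independent of system size.

That balance is now well understood. The largest ratio of enclosed field to perimeter in a box of side L is of order (ln L)^{3/4} [5,6]. Cheng, Otto and Palmieri [7] recently proved that the corresponding constant exists for white noise and polygonal droplets. The energy criterion therefore gives σ ≍ (ln L)^{-3/4}. A deterministic gradient flow, however, need not reach a droplet that would lower its energy.

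The closest work on instability is that of Müller and Silva [8]. They studied, without proofs, the optimal fluctuations that trigger avalanches in a nonconserved three-dimensional model. They treated these as isolated, assumed radial symmetry, and obtained one family of them by dimensional reduction [9]. Related rare-region arguments appear in Refs. [10,11].

Here we prove a sharp threshold for the conserved model. When the disorder correlation length l_corr is small compared with ε, it reads

$$\sigma_c\,l_{\rm corr}\simeq\epsilon\sqrt{\pi/\ln L^2}.\tag{1}$$

The proof has three ingredients. A convex duality of Baras–Pierre type [12] identifies the weakest defect that destroys the phase. The isoperimetric inequality evaluates its cost with no symmetry assumption. An estimate uniform in time and system size then controls the exchange of mass between defects.

Section II defines the model, states the threshold and evaluates its constant. Section III contains the deterministic stability theory. Section IV treats weak and strong disorder, and Section V concludes.

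## II. The phase field model

### A. Lattice equations

As in Ref. [3], the disorder is independent from site to site of a square lattice with spacing l_corr=1. The width ε>0 is arbitrary. Put u=φ+1, so that the receding phase B is u=0, and a site belongs to the invading phase A when u≥1. Let

$$W(u)=\tfrac14u^2(2-u)^2,\qquad f(u)=W'(u)=u(1-u)(2-u).$$

On u≤1, f is concave and W≥u²/4. With Δ the five-point Laplacian, the symmetric model is

$$\dot u=\Delta\mu,\qquad \mu=F(u)-\eta,\qquad F(u)=-\epsilon^2\Delta u+f(u).\tag{2}$$

Here η=σξ, and the ξ(x) are independent standard Gaussians. In the one-sided model, the current on a bond vanishes whenever u<1 at both of its ends.

Functions on the L×L torus are regarded as periodic functions on ℤ². Equation (2) is a locally Lipschitz ODE in ℓ^∞, so bounded solutions are unique. We write ‖·‖ for the ℓ² or L² norm, and "w.h.p." for "with probability tending to one as L→∞". Constants may depend on ε, except in Sec. II C. We use the standard Sobolev, Ladyzhenskaya and Agmon inequalities on ℤ²:

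$$\|g\|\le\|\nabla g\|_1,\qquad \|g\|_4^4\le\tfrac12\|g\|^2\|\nabla g\|^2,\qquad \|g\|_\infty^2\le C\|g\|\,\|\Delta g\|.\tag{3}$$

The Hessian and the *stability margin* of a bounded state are

$$H(u)=-\epsilon^2\Delta+f'(u),\qquad \lambda(u)=\min\{1-\sup u,\ \inf\operatorname{spec}H(u)\}.$$

Thus λ>0 means that the state has no A sites and is linearly stable.

### B. The critical disorder strength

For a given sample ξ on the torus, let σ_c be the supremum of those σ for which some solution of (2) with Σu=0 keeps u≤1 forever. For p≥0 put

$$j(p,q)=\max_{0\le v\le1}\,[vq+pf(v)],\qquad h(\psi)=\sum_x j(\psi,-\epsilon^2\Delta\psi),$$

and define

$$\rho_c=\inf_\psi\frac{h(\psi)}{\|\psi\|},\qquad S=\tfrac12\rho_c^2.\tag{4}$$

The infimum is over nonzero, finitely supported ψ≥0.

**Theorem 1.** *For every ε>0, σ_c² ln L² → S in probability. More precisely:*

*(a) If s<S, there is δ>0 such that w.h.p., for all σ with σ² ln L²≤s, there is a stationary state with Σu=0 and λ≥δ.*

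*(b) If s>S, then w.h.p., for all σ with σ² ln L²≥s, every solution with Σu=0 has liminf_{t→∞} max u>1.*

*(c) S/ε² → π as ε→∞. For ε=1, S<2.95.*

Parts (a) and (b) are proved in Sec. IV. We prove (c) now.

### C. Evaluation of the constant

For Ψ≥0 on ℝ², let 𝔥(Ψ)=∫j(Ψ,−∇²Ψ), where ∇² is the continuum Laplacian.

*A sharp inequality.* Every positive Schwartz function satisfies

$$\mathfrak h(\Psi)\ge\sqrt{2\pi}\,\|\Psi\|.\tag{5}$$

To see this, let α(t) be the area of {Ψ>t}. The function w(t)=(2‖Ψ‖²)^{-1}∫₀ᵗ t′α(t′)dt′ increases from 0 to 1/4=W(1). Define g(t)∈[0,1] by W(g)=w, so that g′f(g)=w′. Choose v=g(Ψ) in j and integrate by parts. The arithmetic–geometric mean inequality, the coarea formula and the isoperimetric inequality give

$$\mathfrak h(\Psi)\ge\int\big[g'(\Psi)|\nabla\Psi|^2+\Psi f(g(\Psi))\big]\ge2\int_0^\infty\!\sqrt{t\,w'(t)}\,\sqrt{4\pi\alpha(t)}\,dt=\sqrt{2\pi}\,\|\Psi\|.$$

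The integration by parts is justified by first freezing g outside a compact subinterval of (0,max Ψ), and then enlarging the subinterval.

*Lower bound on S.* Taking v=1/2 in j gives ‖ψ‖₁≤8h(ψ)/3. Since j≥q₊, also ε²‖Δψ‖₁≤2h(ψ). Hence ν(k)=Σψ(x)e^{-ik·x/ε} satisfies

$$|\nu(k)|\le Ch(\psi)/(1+|k|^2)\qquad\text{for }|k_i|\le\pi\epsilon.$$

Let Ψ(X)=Σψ(x)γ_δ(X−x/ε), with γ_δ the Gaussian density of width δ. Parseval's identity and 1−e^{-δ²|k|²}≤δ|k| give

$$\|\Psi\|^2\ge\epsilon^2\|\psi\|^2-C\delta\,h(\psi)^2.$$

Let Δ_ε be the five-point Laplacian of mesh 1/ε. Since j is convex and homogeneous of degree one, ∫j(Ψ,−Δ_εΨ)≤h(ψ). Moreover, j is 1-Lipschitz in q, and ‖(Δ_ε−∇²)Ψ‖₁≤C_δε^{-2}‖ψ‖₁. Therefore 𝔥(Ψ)≤(1+C_δε^{-2})h(ψ). Apply (5), and let ε→∞ and then δ→0. This yields liminf ρ_c/ε≥√(2π).

*Upper bound on S.* We use the dimensionally reduced profile [8,9], in the variable z=|X|²/2. In this variable ∇²=∂_z 2z∂_z, and the area element is 2π dz.

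For 0<a<b, minimize ∫_a^b(v′²+W(v)/z)dz with v(a)=1, v(b)=0 and 0≤v≤1. Since f(0)=f(1)=0, a minimizer solves 2zv″=f(v). It is therefore convex and nonincreasing. Put Ψ₀=−v′ on [a,b], and extend it as a constant to [0,a]. On [a,b],

$$2z\Psi_0'=-f(v),\qquad \nabla^2\Psi_0=f'(v)\Psi_0.$$

Also Ψ₀(b)≤1/(b−a), and integration by parts gives

$$\int_0^b\Psi_0^2\,dz=b\,\Psi_0(b)^2+\tfrac14.\tag{6}$$

Let Ψ=Ψ₀−Ψ₀(b) for z≤b, and Ψ=0 beyond. This function is nonnegative, C¹ and piecewise C². The function j increases with p, and concavity gives j(Ψ₀,−f′(v)Ψ₀)=Ψ₀[f(v)−vf′(v)]. Hence

$$\mathfrak h(\Psi)\le2\pi a\Psi_0(a)+2\pi\int_0^1[f(v)-vf'(v)]\,dv=2\pi a\Psi_0(a)+\pi.$$

As a→0 and b→∞, (6) shows that aΨ₀(a)=O(√a) and ‖Ψ‖²→π/2. For fixed a and b, insert ψ(x)=Ψ(x/ε) in (4). The Riemann sums converge, so limsup ρ_c/ε≤𝔥(Ψ)/‖Ψ‖. Thus limsup ρ_c/ε≤√(2π).

*The case ε=1.* Explicitly, j(0,q)=q₊ and j(p,q)=p·k(1−q/p), where

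$$k(b)=1-b+\tfrac{2}{\sqrt{27}}\,b_+^{3/2}\quad(b\le3),\qquad k(b)=0\quad(b\ge3).$$

Take ψ(x)=c_{|x₁|}c_{|x₂|}, with c=(16,11,4,1,0,…). Then ‖ψ‖=532. The symmetry classes of the sites (0,0), (0,1), (1,1), (0,2), (1,2), (0,3), (1,3) contribute to h at most 320, 591.1, 270.6, 62.9, 44.2, 2.2, 0.3, respectively. All other sites contribute zero. Hence h<1292 and S<2.95. ∎

## III. Stability of the receding phase

Weak Gaussian disorder in a large sample consists of sparse strong defects on a small background. Accordingly, let 𝓜(ρ,κ) be the set of fields on ℤ² satisfying

$$\|\eta\|_{\ell^2(Q)}\le\rho+\kappa|Q|^{1/2}\quad\text{for every square }Q.$$

We use three elementary facts.

**(F1)** If u is bounded and F(u)≥−b with b≥0, then u≥−b/2. Indeed, evaluation along a minimizing sequence gives f(inf u)≥−b, and f(v)≤2v for v≤0.

**(F2)** If |u|≤M and H(u)≥δ>0, then 0≤H^{-1}(x,x′)≤Cq^{|x−x′|}, with C and q<1 depending on M and δ. This follows from the Neumann series in 1−H/Λ. For large Λ, that matrix is nonnegative, has range one and has norm below one.

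**(F3)** Let u_n be uniformly bounded. If u_n→u pointwise, then λ(u)≥limsup λ(u_n). If λ(u_n)≤δ<δ′, then translates of a subsequence converge pointwise to some u with λ(u)≤δ′.

The first claim in (F3) follows by testing H on finitely supported vectors. For the second, sum over all translates of an ℓ²-normalized tent function χ of width ℓ:

$$\sum_\chi\langle\chi v,H\chi v\rangle=\langle v,Hv\rangle+O(\ell^{-2})\|v\|^2.$$

So the bottom of the spectrum is attained within O(ℓ^{-2}) on a square of side O(ℓ). Translate that square, or a near-maximum of u_n, to the origin.

### A. Stationary states

**Lemma 1.** *(a) If ‖g‖≤ρ_c, there is U with 0≤U≤1 and F(U)≥g.*

*(b) If ρ>ρ_c, there are ρ′<ρ and a summable ψ≥0 with ‖ψ‖=1 such that ⟨ψ,F(u)⟩≤ρ′ for all bounded u≤1.*

*Proof.* (a) Each F(U)(x) is a continuous concave function on the compact convex set [0,1]^{ℤ²}. If the inequalities F(U)(x)≥g(x) were incompatible, finitely many of them would be. Separation of convex sets would then give a finitely supported ψ≥0 with

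$$h(\psi)=\max_U\langle\psi,F(U)\rangle<\langle\psi,g\rangle\le\rho_c\|\psi\|.$$

This contradicts (4).

(b) Choose ψ₀ with h(ψ₀)<ρ‖ψ₀‖, and put K=2−ε²Δ. Let ψ be the least bounded majorant of ψ₀ with Kψ≥0. It is summable, since ψ≤K^{-1}(Kψ₀)₊. By minimality, Kψ=0 where ψ>ψ₀. At all other sites Kψ≤Kψ₀. Now

$$\langle\psi,F(u)\rangle=\sum_x\big[uK\psi-\psi u^2(3-u)\big].$$

A summand is nonpositive if u≤0 or ψ>ψ₀. Otherwise it is at most j(ψ₀,−ε²Δψ₀). Since j≥0, the sum is at most h(ψ₀)<ρ‖ψ‖. Normalize ψ. ∎

The next lemma shows that the margin cannot decrease continuously to zero while F(u) stays subcritical.

**Lemma 2.** *For 0<ρ<ρ_c there is λ₀∈(0,1) with the following property. For each δ∈(0,λ₀) there is κ₁∈(0,1] such that no bounded u has both λ(u)=δ and F(u)∈𝓜(ρ,κ₁).*

*Proof.* Suppose first that u is bounded, λ(u)>0 and ‖F(u)‖≤ρ. Put θ=ρ/ρ_c. Take U from Lemma 1(a) with g=F(u)/θ, and let w=θU+(1−θ)/2. Using concavity twice, and f(1/2)=3/8,

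$$H(u)(w-u)\ge F(w)-F(u)\ge\tfrac38(1-\theta).$$

By (F2), u<w≤1−(1−θ)/2. By (F1), w−u≤1+ρ/2. Barta's inequality states that inf spec H≥inf(Hg/g) for g>0. Applied to g=w−u, it gives

$$\lambda(u)\ge\lambda_0:=\frac{3(1-\theta)}{8+4\rho}.$$

Now suppose that λ(u_n)=δ and F(u_n)∈𝓜(ρ,1/n). By (F1), the u_n are uniformly bounded. By (F3), some limit u of translates has δ≤λ(u)<λ₀. It also has ‖F(u)‖≤ρ, which is a contradiction. ∎

### B. Decay of the chemical potential

The following estimate replaces the maximum principle. It combines weighted energies, as in Ref. [13], with differential inequalities for the dissipation, as in Ref. [14].

**Lemma 3.** *Given δ,M,N>0, there are C,κ₀>0 with the following property. Let u solve (2) on [0,t_*], with u≥−M and λ(u)≥δ. Suppose that 0<κ≤κ₀, and that for all x₀ and R≥1,*

$$\|\omega\eta\|^2+\|\omega u(0)\|^2\le N(1+\kappa^2R^2),\qquad \omega(x)=e^{-\sqrt{1+|x-x_0|^2/R^2}}.\tag{7}$$

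*Then ‖μ(t)‖_∞⁴≤C(κ²+1/t) for 0<t≤t_*.*

*Proof.* Write ‖g‖_ω=‖ωg‖. The first and second differences of ω are O(ω/R) and O(ω/R²). Consequently,

$$\sum\omega^2\nabla g\cdot\nabla k=-\sum\omega^2k\,\Delta g+O(R^{-1}\|k\|_\omega\|\nabla g\|_\omega),\qquad \|[H,\omega]g\|\le CR^{-1}\|g\|_\omega.\tag{8}$$

Define

$$G=\sum\omega^2\Big[\tfrac{\epsilon^2}{2}|\nabla u|^2+W(u)-\eta u+4\eta^2\Big],\qquad D=\|\nabla\mu\|_\omega^2,\qquad Y=\langle\omega\dot u,H\omega\dot u\rangle.$$

Lattice differences are bounded operators, so the hypotheses give

$$G\asymp\|u\|_\omega^2+\|\eta\|_\omega^2,\qquad \|\mu\|_\omega^2\le CG,\qquad Y\asymp\|\dot u\|_\omega^2\le CD.$$

*Step 1: differential inequalities.* Since $\dot u=\Delta\mu$ and $\dot\mu=H\dot u$, (8) gives

$$\dot G=-D+O(R^{-1}\sqrt{GD}),\qquad \dot D=-2Y+O(R^{-1}\sqrt{DY}).$$

By Young's inequality,

$$\dot G\le-D/2+CG/R^2,\qquad \dot D\le-Y+CD/R^2.\tag{9}$$

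In the same way,

$$\dot Y\le-\|\nabla\dot\mu\|_\omega^2+CY/R^2+C\sum\omega^2|\dot u|^3.$$

Let P_R be the supremum of $\sum_Q\dot u^2$ over squares of side ⌈R⌉, so that P_R≍sup_{x₀}Y. For R at least some fixed R₀, (F2) gives $\sum\omega^2|\dot u|^3\le C\sum\omega^2|\dot\mu|^3$. By Cauchy–Schwarz and the first inequality in (3),

$$\sum\omega^2|\dot\mu|^3\le\|\omega^{1/2}\dot\mu\|\,\|\nabla(\omega^{3/2}\dot\mu^2)\|_1\le CP_R\big(\|\nabla\dot\mu\|_\omega+R^{-1}\sqrt{P_R}\big).$$

Absorbing the gradient term,

$$\dot Y\le C(P_R/R^2+P_R^2).\tag{10}$$

*Step 2: integration.* Fix t≥R₀², and put R=√t and J=1+κ²t. The first inequality in (9) gives G(t)+∫₀ᵗD≤CJ. Multiplying the second by the time variable and integrating gives

$$D(t)+\int_{t/2}^tY\le CJ/t.\tag{11}$$

Let m(t)=tP_{√t}(t), and let m_* be its supremum on [R₀²,t_*]. By (11) and Y≤CD, we have m(t)≤CJ. Thus m_* is finite, and m(t)≤C for t≤κ^{-2}.

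Take κ₀ small enough that κ^{-2}≥2R₀². Let t≥κ^{-2} and 0<θ≤1/2. By (11), for each x₀ there is a time in [(1−θ)t,t] at which Y≤Cκ²/(θt). Throughout [t/2,t] we have P_R≤Cm_*/t. Integrate (10) from that time and take the supremum over x₀:

$$m(t)\le C_1\big[\kappa^2/\theta+\theta m_*(1+m_*)\big],\qquad C_1\ge1.$$

The choice θ=1/[4C₁(1+m_*)] gives m(t)≤4C₁²κ²(1+m_*)+m_*/4. For κ≤1/(4C₁), this is at most 1/4+m_*/2. Therefore m_*≤C, independently of t_*.

*Step 3: the pointwise bound.* We have ‖ωμ‖²≤CJ, and

$$\|\Delta(\omega\mu)\|^2\le C(Y+D/R^2+G/R^4)\le C/t.$$

The last inequality in (3) gives |μ(x₀,t)|⁴≤CJ/t. For t≤R₀² the claim holds because μ is bounded. ∎

### C. Isolated defects

We now start from u=0 and allow the field to be switched on over a time τ≥0. That is, η is replaced by r(t)η, with r(t)=min(1,t/τ). The case τ=0, meaning r≡1, is the sudden start used in Ref. [3].

For η∈ℓ²(ℤ²), call the solution u^η. It exists in ℓ² for all time, because f′≥−1 implies d‖u‖²/dt≤C(‖u‖²+‖η‖²). Define

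$$\rho_\tau=\sup\Big\{\rho:\ \inf_{\|\eta\|\le\rho}\ \inf_{t\ge0}\lambda(u^\eta(t))>0\Big\},\qquad S_\tau=\tfrac12\rho_\tau^2.$$

**Lemma 4.** *(a) For ρ>ρ_c there is η with ‖η‖=ρ such that u^η exceeds 1 in finite time. Hence S_τ≤S.*

*(b) For all τ, S_τ≥1/40. If ε≥1, then S_τ≥0.32.*

*(c) S_τ→S as τ→∞.*

*Proof.* Let E=Σ[ε²|∇u|²/2+W(u)]. The quantity E/r−⟨η,u⟩ tends to zero as t↓0. Its derivative is −‖∇μ‖²/r−ṙE/r²≤0. Hence

$$E\le\|\eta\|\,\|u\|,\qquad\text{so that }\|u\|\le4\|\eta\|\text{ whenever }u\le1.\tag{12}$$

(a) Take η=ρψ, with ψ from Lemma 1(b), and suppose that u≤1 forever. Then ⟨ψ,μ⟩≤ρ′−ρ<0 for t≥τ. By (12), ‖μ‖ is bounded and E−⟨η,u⟩ is bounded below. Thus ‖∇μ‖→0 along a sequence of times. By (3), ‖μ‖_∞→0 along that sequence, which is a contradiction.

(b) While ‖u‖≤1/3, we have λ≥1/3 and E≥(25/36)‖u‖². By (12), this persists if ‖η‖<25/108.

Now let ε≥1 and ‖u‖≤1. Using u³≤u²/5+5u⁴/4 and (3),

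$$E\ge\tfrac12\|\nabla u\|^2+\tfrac45\|u\|^2-\|u\|_4^4\ge\tfrac45\|u\|^2.$$

So if ‖η‖<4/5, then ‖u‖≤5‖η‖/4<1 for all time. To bound the Hessian, note that f′(u)≥1/2−3u². The classical formula for the square-lattice Green function gives

$$(\tfrac12-\Delta)^{-1}(0,0)=1/\operatorname{AGM}(\tfrac92,\tfrac{\sqrt{17}}2)<\tfrac13,$$

where AGM is the arithmetic–geometric mean. Hence 3v(x)²≤⟨v,(1/2−Δ)v⟩ for all v and x, and H≥(1−‖u‖²)/2.

(c) Let ‖η‖≤ρ<ρ_c, and put δ=λ₀/2. Up to the first time at which λ=δ,

$$\frac{d}{dt}\|\nabla\mu\|^2=-2\langle\dot u,H\dot u\rangle+2\dot r\langle\dot u,\eta\rangle\le\frac{\dot r^2\rho^2}{2\delta}.$$

Since μ(0)=0, this gives ‖∇μ‖²≤ρ²/(2δτ). By (12) and (3), ‖μ‖_∞⁴≤C/τ. For large τ, therefore, F(u)=rη+μ lies in 𝓜(ρ,κ₁). By Lemma 2, λ never reaches δ. ∎

## IV. Results

Besides Theorem 1, we prove one statement about an initially uniform phase and one about a driven front.

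**Theorem 2.** *Fix τ≥0 and start from u=0 on the torus.*

*(a) If s<S_τ, there is δ>0 such that w.h.p. λ(u(t))≥δ for all t≥0 and all σ with σ² ln L²≤s.*

*(b) Let σ² ln L²=s>S_τ. For every δ>0 there is T, independent of L, such that w.h.p. λ(u(T))<δ. If s>S, there is T such that w.h.p. max u(T)>1.*

For the front, take a cylinder of circumference L and height 2L. Its ends are closed, apart from a fixed injection rate on the bottom row. Initially u=2 up to some height between 1 and L/2, and u=0 above it. We set τ=0.

Consider the set of sites that have had u≥1 at some time up to T. A *detached droplet* at time T is a connected component of this set that does not meet the initial A region.

**Theorem 3.** *(a) In the symmetric model, let σ² ln L²=s>S and β<2(1−S/s). At some time T independent of L, there are w.h.p. at least L^β detached droplets.*

*(b) In the symmetric model with any fixed σ>0, there is w.h.p. a detached droplet at time 1/(σ√(ln L)).*

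*(c) The one-sided model has no detached droplets, at any time and for any field.*

### A. Weak disorder

**Proposition.** *For 0<ρ<ρ_τ there are δ,κ>0 such that, for every η∈𝓜(ρ,κ), the solution starting from u=0 is global and has λ(u(t))>δ for all t.*

*Proof.* Let λ₁>0 be the double infimum in the definition of ρ_τ, evaluated at ρ. Put δ=min(λ₀,λ₁)/2 and M=4ρ+2. Suppose there is a first time t_* at which λ=δ or inf u=−M.

We first bound t_*. Tiling by squares of side ⌈R⌉ gives ‖η‖_ω²≤C(1+κ²R²). If t_*>τ, Gronwall's inequality gives ‖u(τ)‖_ω≤C‖η‖_ω. So Lemma 3 applies from time τ onward.

Consequently there is T, independent of small κ, such that t_*>T implies κ+‖μ(t_*)‖_∞≤κ₁. In that case F(u(t_*))∈𝓜(ρ,κ₁). Lemma 2 then excludes λ=δ, and (F1) excludes inf u=−M. Hence t_*≤T.

Suppose such exits occur along a sequence κ_n→0, at times t_n→t≤T. After translation and passage to a subsequence, the fields converge pointwise to some η with ‖η‖≤ρ. The solutions are uniformly bounded and uniformly Lipschitz in time up to t_n. By uniqueness, u_n(t_n)→u^η(t) pointwise.

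By (F3), the translations can be chosen so that either λ(u^η(t))≤3δ/2 or u^η(0,t)=−M. The first alternative contradicts the definition of λ₁, and the second contradicts (12). ∎

In particular, bounded disorder with |η|≤κ never nucleates, even on the infinite lattice.

*Proof of Theorems 2(a) and 1(a).* Choose ρ<ρ_τ and a>0 with 2(1+a)s≤ρ². Gaussian concentration gives

$$P\big(\|\xi\|_{\ell^2(Q)}>|Q|^{1/2}+t\big)\le e^{-t^2/2}.$$

Take t²=2(1+a)ln L²+|Q|, and sum over all squares of side at most L. The total probability is O(L^{-2a}). Outside this event,

$$\|\eta\|_{\ell^2(Q)}\le\rho+2\sigma|Q|^{1/2}$$

for all those squares and all admissible σ.

A square of side ℓ>L is covered by at most 4ℓ²/L² periods, and w.h.p. ξ has norm at most 2L on a period. Thus η∈𝓜(ρ,4σ). Since σ→0, the Proposition proves Theorem 2(a).

If s<S, Lemma 4(c) provides τ with s<S_τ. After time τ, the equation on the torus is a finite-dimensional gradient flow with coercive energy and conserved Σu. Its limit points are stationary and have λ≥δ. This proves Theorem 1(a). ∎

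### B. Strong disorder

#### 1. Symmetric model

*Proof of Theorem 1(b).* Every solution approaches a compact set of stationary states, on each of which μ is constant. It therefore suffices to exclude states with

$$F(u)=\eta-m,\qquad u\le1,\qquad \textstyle\sum u=0,$$

where m is a constant. We work on the event that the spatial average of ξ² is at most 4.

First we bound m, assuming m>0. For a≥0, let q_a be the fraction of sites with u>−a. The sum of −Δu over these sites is nonnegative, and f(u)≥f(−a) on them. Summing the equation over them gives

$$m\le2\sigma q_a^{-1/2}+|f(-a)|\qquad\text{if }q_a>0.$$

In particular, q₀≤4σ²/m². The averages of u₊ and u₋ are equal and at most q₀. Hence q_a≥1/2 for a=8σ²/m². If m≥6σ, then a≤2/9 and |f(−a)|≤3a, so m≤m/2+24σ²/m². In every case,

$$m\le6\sigma+4\sigma^{2/3}=o(\sigma\sqrt{\ln L}),\tag{13}$$

uniformly for σ² ln L²≥s.

Take ψ and ρ′ from Lemma 1(b), with ρ=√(2s). Applying that lemma to every translate of u gives

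$$\sigma\max_x\langle\psi(\cdot-x),\xi\rangle-m\|\psi\|_1\le\rho'.\tag{14}$$

The maximum is at least (1−o(1))√(2 ln L²) in probability. Indeed, truncating ψ to a fixed square gives cL² independent Gaussians of variance nearly one. The truncation error is at most the ℓ¹ norm of the tail times max|ξ|=O(√(ln L)).

By (13), the left side of (14) is then at least (1−o(1))√(2s)>ρ′. This is a contradiction. ∎

*Proof of Theorems 2(b) and 3(a).* We show that the sample contains many near-copies of any defect η* with ‖η*‖²<2s, and that the solution near each copy follows u^{η*}.

First, the solution is bounded on [0,T], uniformly in L. W.h.p. |η|≤2√s. Put Z=Σω²φ⁴ and Z_*=sup_{x₀}Z. The only nonlinear term in the equation for φ is Δφ³. By (8),

$$\sum\omega^2\phi^3\Delta\phi^3\le CR^{-2}\sum\omega^2\phi^6\le CR^{-2}Z_*^{3/2}.$$

By Young's inequality, the other terms in the derivative of Z contribute at most C(Z+R²), including the injection. Thus ζ=Z_*/R² satisfies

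$$\zeta(t)\le C+C\int_0^t\big(1+\zeta+\zeta^{3/2}/R\big).$$

This inequality is linear as long as ζ≤R². Choosing R large in terms of T bounds ζ, and hence ‖φ‖_∞, on [0,T].

Next, fix a finite set of sites and a tolerance. There are a square Q and a>0 with the following property. If u(0)=0 and |η−η*|≤a on Q, then u stays within the tolerance of u^{η*} on that set up to time T. Otherwise, letting Q↑ℤ² and a↓0 would produce a second bounded solution with field η* and zero initial data.

The Gaussian shift formula and Jensen's inequality give

$$P(|\eta-\eta^*|\le a\text{ on }Q)\ge e^{-\|\eta^*\|^2/2\sigma^2}P(|\eta|\le a\text{ on }Q)\ge\tfrac12L^{-\|\eta^*\|^2/s}$$

for large L. There are cL² disjoint translates of Q in the initial B region. So w.h.p. at least c′L^{2−‖η*‖²/s} of them contain a copy of η*.

If s>S_τ, choose η* and T with ‖η*‖²<2s and λ(u^{η*}(T))<δ. This strict inequality is witnessed on finitely many sites, so it passes to the copies.

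If s>S, take η* from Lemma 4(a), with ‖η*‖² close to 2S. Each copy then produces a site with u>1 at a fixed time T. The trajectory of u^{η*} on [0,T] is compact in ℓ². Hence u^{η*}<1/2 on a sufficiently large surrounding ring throughout [0,T]. Including this ring in the finite set shows that the droplets are detached and distinct. ∎

*Proof of Theorem 3(b).* Put b=σ√(ln L), so that w.h.p. |η|≤3b. The integral form of (2) and a continuity argument give, uniformly in space,

$$u(t)=u(0)-t\Delta\eta+O(1/b)\qquad\text{for }t\le1/b.$$

Call a site x good if ξ(x)≥√(ln L), and |ξ|≤1 at the other sites within distance two. This has probability L^{-1/2+o(1)}, so w.h.p. there is a good site deep in the B region. There u(x,1/b)≥4−o(1), while its four neighbors keep u≤o(1) up to that time. ∎

#### 2. One-sided model

*Proof of Theorem 3(c).* Suppose X is a detached droplet, and let t₀>0 be the first time a site of X reaches u=1. Before t₀, all sites of X and all their neighbors have u<1. No current has therefore entered or left any site of X. By continuity u=0 on X at t₀, which is a contradiction. ∎

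## V. Conclusions and discussion

With Gaussian disorder, the nucleation threshold is σ_c∼√(S/ln L²). No positive threshold survives as L→∞, and the symmetric and one-sided models are inequivalent at every fixed σ>0 in a large enough system. For bounded disorder, by contrast, the Proposition gives a range of stability independent of size.

The threshold is set by the loss of local stability at a rare defect. Throughout the range

$$(\ln L)^{-3/4}\ll\sigma\ll(\ln L)^{-1/2},$$

the balance of field and surface energy favors droplets [6,7]. Theorem 2 shows that an initially uniform phase nevertheless never forms one. The continuum value S∼4πε²W(1) is determined by the height of the potential barrier rather than by the surface tension.

For the value ε=1 used in Ref. [3], √(2.95/ln L²) falls from 0.57 to 0.46 as the number of sites grows from 10⁴ to 10⁶. This is consistent with the onset reported there near σ=0.5, and it suggests why that onset appears independent of size. The comparison is only indicative, since finite-size corrections have not been estimated.

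Some questions remain open. For a sudden start we proved 0<S₀≤S, so the first A site appears at σ≍(ln L)^{-1/2}. We expect S₀=S, but have proved agreement only in the limit of slow switching. The all-time stability results concern the bulk phase without a front, and the continuum value in (1) is obtained by taking L→∞ first. The roughness exponents measured in Ref. [3] are not addressed here.

## References

[1] M. Dubé, M. Rost, K. R. Elder, M. Alava, S. Majaniemi and T. Ala-Nissila, Phys. Rev. Lett. **83**, 1628 (1999).

[2] A. Hernández-Machado *et al.*, Europhys. Lett. **55**, 194 (2001).

[3] T. Laurila, M. Pradas, A. Hernández-Machado and T. Ala-Nissila, *Influence of disorder strength on phase field models of interfacial growth*, arXiv:0808.3894.

[4] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[5] T. Leighton and P. Shor, Combinatorica **9**, 161 (1989).

[6] J. Ding and M. Wirth, *Correlation length of the two-dimensional random field Ising model via greedy lattice animal*, arXiv:2011.08768.

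[7] X. Cheng, F. Otto and M. Palmieri, *Asymptotics of a planar isoperimetric problem with a white-noise volume term*, arXiv:2609.08726.

[8] M. Müller and A. Silva, *Instanton analysis of hysteresis in the three-dimensional random-field Ising model*, arXiv:cond-mat/0505048.

[9] G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979).

[10] G. Parisi and V. Dotsenko, J. Phys. A **25**, 3143 (1992).

[11] S. K. Nandi, G. Biroli and G. Tarjus, Phys. Rev. Lett. **116**, 145701 (2016).

[12] P. Baras and M. Pierre, Ann. Inst. H. Poincaré Anal. Non Linéaire **2**, 185 (1985).

[13] J. Pennant and S. Zelik, *Global well-posedness in uniformly local spaces for the Cahn–Hilliard equation in ℝ³*, arXiv:1205.1403.

[14] F. Otto and M. G. Westdickenberg, SIAM J. Math. Anal. **46**, 720 (2014).
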